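\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\un}[1]{\underline{#1}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\STAF}{\mathrm{STAF}}
\newcommand{\PTF}{\mathrm{PTF}}

\title{A Simple Completeness Proof for\\ Two Combinatorial One-Way Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2008, Kojevnikov and Nikolenko proposed two complete one-way functions, one built from
semi-Thue systems and the other from the Post Correspondence Problem. Their theorems need a
correction: as printed, both functions have every output as its own preimage. We show that it
is enough to exclude this one answer, and give a short self-contained proof of the corrected
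theorems. The proof for semi-Thue systems needs no dynamic binary coding. The tape is left as
it is, and the state of the simulated machine is the length of a single run of zeros.
\end{abstract}

\section{Introduction}

A complete problem lets us study a whole class through one example, and it is most useful when
the example is concrete. A function is a \emph{complete one-way function} if it is weakly
one-way whenever one-way functions exist. The first such function, due to Levin \cite{Lev87}
(see also \cite{Gol01}), runs a Turing machine named in its input. Levin later replaced the
machine by a set of tiles and asked for more combinatorial examples \cite{Lev03}.

Kojevnikov and Nikolenko \cite{KN08} responded with the semi-Thue accessibility function
(STAF) and the Post Transformation function (PTF); an algebraic example followed in
\cite{NT13}. Both functions apply a list of rules to a word for as long as the next step is
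forced. The main theorems of \cite{KN08} state that both are complete. (We refer to the
conference version throughout and have not compared it with the journal version \cite{KN09}.)

\emph{These theorems are false as printed, unless one-way functions do not exist.} Either
function $f$ returns its input unchanged or returns a word to which no rule applies, and it
leaves such a word unchanged. Hence $f(f(z))=f(z)$ for all $z$, and the identity map inverts
$f$. We therefore keep the functions as they are and forbid only this trivial answer.
Formally, we add one bit to the output:
\[
f^+(z)=\begin{cases}(f(z),1)&\text{if } f(z)\ne z,\\ (f(z),0)&\text{if } f(z)=z.\end{cases}
\]
A preimage of $(y,1)$ under $f^+$ is any preimage of $y$ under $f$ other than $y$ itself.

In this work we prove that $\STAF^+$ is complete for uniformly random binary inputs, and that
$\PTF^+$ is complete for coded inputs, the kind used for PTF in \cite{KN08}. The step bounds
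are the original ones. We do not revisit Levin's Tiling theorem, which is also discussed
in \cite{KN08}.

The argument for STAF in \cite{KN08} rests on the dynamic binary coding of
\cite{Gur91,WB95}. It uses three groups of rules, which encode the word, simulate a machine,
and decode the result, and it first makes the given one-way function length-preserving and
quadratic-time. We need none of this. Our rules are the instructions of a machine, with the
state $q$ written as $10^{k+q}1$ and each move split into two steps. The same marker lets us
control \emph{all} preimages, which \cite{KN08} does not examine: its length records the
state, so a derivation that preserves length must begin in the state in which it ends.

Several ingredients are borrowed. Writing machine instructions as rewriting rules goes back to
Post \cite{Pos47}, and using markers of logarithmic length that avoid the input goes back to
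Gurevich \cite{Gur91}. Paying for running time by padding is standard \cite{Gol01}. The copying
pairs and the look-ahead for PTF are taken from \cite{KN08}, which follows \cite{Gur91}. No
result of these papers is assumed.

\section{Deterministic semi-Thue and Post derivations}

Let $\Gamma$ be a finite list of pairs $(\alpha,\beta)$ of binary words. We use the two notions
of derivation from \cite{KN08}.

As a \emph{semi-Thue system}, $\Gamma$ lets us replace an occurrence of $\alpha$ in a word by
$\beta$; we then call the pair a rule and write it as $\alpha\to\beta$. A step is
\emph{deterministic} if it is the only possible application of a rule to the word. Applications
of one rule at two places count as different.

As a \emph{Post system}, $\Gamma$ lets us pass from $w$ to $w'$ if $\alpha w'=w\beta$. For long
words this means deleting the prefix $\alpha$ and appending $\beta$. A word is \emph{dead} if
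no pair applies to it. A step is \emph{deterministic} if no other pair applies, or if exactly
one other pair applies and it yields a dead word. (If both yield dead words, we take the first;
this case plays no role below.)

We fix a prefix-free binary encoding $\enc{\cdot}$ of binary numerals and of lists of words,
with linear overhead and polynomial-time encoding and decoding. A polynomial-time function $g$
is \emph{one-way} if every probabilistic polynomial-time algorithm, given $1^m$ and $g(x)$ for
uniform $x\in\{0,1\}^m$, finds a preimage with negligible probability. A polynomial-time
function is \emph{weakly one-way} if there is a constant $C$ such that every such algorithm
fails with probability at least $N^{-C}$ on all sufficiently large input lengths $N$.

\section{A Turing machine for a random tape}

Our machines are deterministic and have one finite tape over the alphabet $\Sigma=\{0,1\}^d$,
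so any binary word can be read as a tape. A configuration is a word $uqv$, where $q$ is the
state and the head is on the first symbol of $v$. An instruction that reads $a$ in state $q$,
writes $b$, and enters state $p$ is given by the rules
\begin{equation}\label{moves}
qa\to bp\quad\text{(right move)}\qquad\text{or}\qquad
cqa\to pcb\ \text{ for all } c\in\Sigma\quad\text{(left move)}.
\end{equation}
The machine stops when no rule applies, in particular when it runs out of tape. We say that
$v\in\Sigma^*$ \emph{carries} $x\in\{0,1\}^m$ if the sequence of first bits of its symbols
begins with $\enc{m}x$.

\begin{lemma}\label{machine}
For every polynomial-time function $g$ there are integers $d,e\ge2$, a machine $M$, a state
$s$, and distinct symbols $\un0,\un1,\square,\dagger\ne0^d$, where $\un0$ begins with $0$ and
$\un1$ begins with $1$, such that the following holds. (Underlining a word underlines each
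bit.)
\begin{enumerate}
\item[(a)] Let $v$ carry $x\in\{0,1\}^m$, $m\ge2$, have at least $m^e$ symbols, and begin with
$\un0$ or $\un1$. Then within $m^e$ moves $M$ takes $usv$ to
\begin{equation}\label{final}
u\,\square\,s\,\dagger\,\un{g(x)}\,\square^j\,v'.
\end{equation}
Here $j\ge1$ depends only on $x$, and $v'$ is the unvisited part of $v$, which lies beyond the
cells that carry $x$.
\item[(b)] If a nonempty run leads from any configuration $usv$ to a configuration with state
$s$, then $v$ carries some $x$ and the run ends in a configuration of the form \eqref{final}.
\item[(c)] $M$ never writes $0^d$ and has no instruction for $s$ and $\dagger$. The run in (a)
writes $\dagger$ only once, in its next-to-last move. That move goes left, and the last move
goes right.
\end{enumerate}
\end{lemma}

\begin{proof}
The machine keeps the leftmost and rightmost visited cells marked. It can thus avoid moving to
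the left of its starting cell, and it knows when it enters a cell for the first time. Of such
a cell it uses only the first bit. In effect, we are programming an ordinary Turing machine
whose one-way infinite tape holds a sequence of bits. We may use any finite set of work
symbols, and then take $d$ so large that they all have nonzero names.

The program reads $\enc m$, counts off the next $m$ bits $x$, and computes $g(x)$, ignoring all
later bits. It overwrites the visited cells, and further cells if needed, with
$\square\square\un{g(x)}\square^j$, $j\ge1$, and goes to the second cell. There it writes
$\dagger$ and moves left, and then it moves right into state $s$. No other move writes
$\dagger$ or enters $s$, and we omit the instruction for $s$ and $\dagger$. All this takes time
polynomial in $m$, which gives (a) and (c). For (b), note that the end of the tape can only
interrupt the program, that $s$ is re-entered only when the program is complete, and that $M$
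then stops.
\end{proof}

\section{The one-way function based on semi-Thue systems}

\begin{definition}[\cite{KN08}]
Let $z=\enc\Gamma w$. If at most $|w|^2+4|w|+2$ deterministic semi-Thue steps lead from $w$ to
a word $y$ to which no rule applies, and $|y|=|w|$, then $\STAF(z)=\enc\Gamma y$. In all other
cases $\STAF(z)=z$.
\end{definition}

Following the forced steps computes $\STAF$, and hence $\STAF^+$, in polynomial time.

\begin{theorem}\label{staf}
If there is a one-way function, then $\STAF^+$ is weakly one-way.
\end{theorem}

\begin{proof}
Let $g$ be one-way. Take $M$ from Lemma~\ref{machine} and number its states $0,2,4,\dots$.
For a parameter $r\ge1$, put $k=(r+1)d$ and define the \emph{markers}
\[
[i]=1\,0^{k+i}\,1 .
\]
The system $R_k$ consists of the rules
\[
[q]a\to b[p+1],\qquad c[q]a\to[p+1]cb,\qquad [p+1]\to[p].
\]
There is one rule of the first or second kind for each rule \eqref{moves} of $M$, and one rule
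of the third kind for each state $p$. Thus a move of $M$ takes two steps.

Call a maximal run of zeros \emph{long} if it has length at least $k$. Every application of a
rule is centred on a long run. Since $M$ is deterministic, each long run admits at most one
application. We cut the bits on both sides of a marker into $d$-bit cells, starting from the
marker; incomplete cells at the two ends are never touched.

\begin{lemma}\label{forward}
Let $v$ be as in Lemma~\ref{machine}(a), possibly followed by an incomplete cell, and suppose
that $v$ has no $r$ consecutive cells equal to $0^d$. Then at most $2m^e$ deterministic steps
lead from $[s]v$ to
\begin{equation}\label{output}
y=\square\,[s]\,\dagger\,\un{g(x)}\,\square^j\,v'.
\end{equation}
The word $y$ has only one long run, and no rule applies to it.
\end{lemma}

\begin{proof}
Since $M$ never writes $0^d$, the tape never has $r$ consecutive zero cells. Any $k$
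consecutive zeros on the tape would cover $r$ whole cells. So at all times the marker contains
the only long run, and every step is forced. Now apply Lemma~\ref{machine}(a) and (c).
\end{proof}

\begin{lemma}\label{backward}
Let $y$ have the form \eqref{output} and only one long run. Suppose that a nonempty
deterministic derivation leads to $y$ from a binary word $w$ with $|w|=|y|$. Then its first
step rewrites a marker $[s]$, and the cells after this marker carry some $x'$ with
$g(x')=g(x)$.
\end{lemma}

\begin{proof}
We claim that every step after the first rewrites the marker written by the previous step. If
that marker is $[p+1]$, then the rule $[p+1]\to[p]$ applies to it, and by determinism this is
the step taken. Otherwise the previous step was $[p+1]\to[p]$, which only deleted one zero
from a run that is still long. A left-hand side extends at most $d<k$ bits beyond its own
marker. So a left-hand side centred on any other run would also have been present before the
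deletion, contradicting the determinism of the previous step. This proves the claim.

The derivation therefore follows a single marker, and it preserves the number of bits outside
this marker. At the end the marker is $[s]$, since $y$ has no other long run. Different markers
have different lengths and $|w|=|y|$, so it was $[s]$ at the start as well. The derivation is
thus a nonempty run of $M$ from state $s$ to state $s$. By Lemma~\ref{machine}(b), the cells
after the initial marker carry some $x'$, and the marker in $y$ is followed by
$\dagger\,\un{g(x')}\,\square$. Hence $g(x')=g(x)$.
\end{proof}

It remains to turn an inverter for $\STAF^+$ into an inverter for $g$. For a large input
length $N$, put
\[
m=\lfloor N^{1/(e+1)}\rfloor,\qquad r=\lceil\log_2N\rceil,\qquad
P=\enc{R_k}\,[s]\,\un{\enc m}.
\]
The system $R_k$ has a constant number of rules, each of length $O(\log N)$. So
$2^{-|P|}\ge2N^{-C}$ for a constant $C$ that depends only on $M$. Suppose that a probabilistic
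polynomial-time algorithm $A$ fails to invert $\STAF^+$ with probability less than $N^{-C}$ for
infinitely many $N$. For such $N$, it fails with probability less than $1/2$ when the input $z$
is conditioned to begin with $P$.

Under this condition $z=\enc{R_k}[s]v$, where $v$ has at least $m^e$ cells and carries a
uniformly random $x\in\{0,1\}^m$. Define $y$ by \eqref{output}. The probability that $v$ has
$r$ consecutive zero cells is at most $N2^{-rd}\le1/N$. Outside this event,
Lemma~\ref{forward} gives $\STAF^+(z)=(\enc{R_k}y,1)$. Indeed, $2m^e$ is within the step bound,
the length is preserved, and the word has changed because its long run has moved. By
Lemma~\ref{backward}, a preimage of $g(x)$ can be read off from any preimage of this output.
So with probability at least $1/2-1/N$, the answer of $A$ on $(\enc{R_k}y,1)$ reveals a
preimage of $g(x)$.

Now, given $1^m$ and $g(x)$, try all $N$ with $\lfloor N^{1/(e+1)}\rfloor=m$ and all $j\le N$.
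For each choice that fits, form the word \eqref{output}, taking for $v'$ fresh random bits up
to the required length. Run $A$, read off $x'$, and test whether $g(x')=g(x)$. For the correct
$j$, the pair $(x,y)$ has the same distribution as in the previous paragraph, because $j$ is
determined by $x$ and the unvisited bits are uniform and independent of $x$. This inverts $g$
in polynomial time with probability at least $1/3$ for infinitely many $m$, a contradiction.
\end{proof}

\section{The one-way function based on Post Correspondence}

\begin{definition}[\cite{KN08}]
If at most $|w|^4$ deterministic Post steps of $\Gamma$ lead from $w$ to a dead word $y$, and
$|y|=|w|$, then $\PTF(\Gamma,w)=(\Gamma,y)$. In all other cases $\PTF$ leaves its input
unchanged.
\end{definition}

In \cite{KN08}, the word given to PTF is a random word written in a code, and a closing remark
points out this change of distribution. We make the distribution explicit and independent of
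the machine. A uniform $N$-bit string of the form
$\enc{\Gamma,\pi,\gamma_0,\gamma_1}z_1\cdots z_n$, where $\pi,\gamma_0,\gamma_1$ are binary
words, gives the \emph{coded input} $(\Gamma,\pi\gamma_{z_1}\cdots\gamma_{z_n})$. Other strings
give the empty input. The inverter may answer with any preimage, coded or not.

\begin{theorem}\label{ptf}
If there is a one-way function, then $\PTF^+$ is weakly one-way on coded inputs.
\end{theorem}

\begin{proof}
Take $g$ and $M$ as before. Our \emph{letters} are the symbols of $\Sigma$, the states, and a
wall $\#$. Write a symbol $a$ as $1a1$, and write the states and the wall as distinct words
$01^i0$, $i\ge1$. This code is both prefix-free and suffix-free, and we identify words of
letters with their codes. The list $\Gamma_M$ consists of the rules \eqref{moves} and the
\emph{copying pairs} $(a,a)$ for all $a\in\Sigma\cup\{\#\}$ except $\dagger$.

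A word of letters with one wall and one state, read cyclically from the wall, is a
configuration of $M$. On a word of more than three letters, a copying pair rotates the word and
keeps the configuration, while any other pair performs a move of $M$.

\begin{lemma}\label{post}
Let $v\in\{\un0,\un1\}^*$ be as in Lemma~\ref{machine}(a), let $w=\#\,s\,v$, and let
\begin{equation}\label{postoutput}
y=\dagger\,\un{g(x)}\,\square^j\,v'\,\#\,\square\,s .
\end{equation}
Then $\PTF^+(\Gamma_M,w)=((\Gamma_M,y),1)$. The configuration in any preimage of this output
has the form $us\tilde v$, where $\tilde v$ carries some $x'$ with $g(x')=g(x)$.
\end{lemma}

\begin{proof}
At the start and after each move, the word begins with a symbol or the wall. Copying is then
the only option until the left-hand side of the next move reaches the front. By
Lemma~\ref{machine}(c), $\dagger$ never has to be copied, and it comes to the front only after
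the last move. For a right move, no other pair applies. For a left move $cqa\to pcb$ we could
also copy $c$, but this yields a dead word beginning with $qa$, whereas the move yields a word
that is not dead. So the move is the unique deterministic step. The derivation thus follows
$M$ and reaches $y$ in at most $m^e|w|\le|w|^2$ steps. The word $y$ is dead, differs from $w$,
and has the same length. This proves the first statement.

Now consider any nonempty derivation of $y$ from a binary word of length $|y|$. The code is
suffix-free, and each pair preserves the numbers of symbols, states, and walls. Going backwards
from $y$, we see that every word of the derivation is a word of letters with one wall, one
state, and as many symbols as $y$. So the derivation describes a run of $M$. The run is
nonempty, because $y$ ends with a state and hence the last step is not a copying step. It
starts in state $s$, because the codes of different states have different lengths.
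Lemma~\ref{machine}(b) completes the proof.
\end{proof}

The reduction at the end of the proof of Theorem~\ref{staf} now applies with the same $m$, with
the prefix $P=\enc{\Gamma_M,\#s,\un0,\un1}\enc m$, and with \eqref{postoutput} in place of
\eqref{output}. Again $|P|=O(\log N)$. The inverter for $g$ fills $v'$ with random letters
$\un0,\un1$. Lemma~\ref{post} replaces Lemmas~\ref{forward} and~\ref{backward}, and there is no
exceptional event.
\end{proof}

\section{Discussion and open questions}

The extra output bit was used only to guarantee that a preimage starts a nonempty derivation.
The same proofs therefore work if one instead requires at least one step and returns a special
failure value in all other cases. The exact step bounds do not matter either: $|w|$ steps
suffice for STAF and $|w|^2$ for PTF.

For STAF, the hard rule system has to grow with $N$. A fixed nonempty system makes no
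deterministic step on almost all long words, since its left-hand sides occur in them many
times. This is why our markers have logarithmic length, and why the hard system is drawn with
inverse polynomial probability.

For PTF, coded words form an exponentially small fraction of all binary words. Thus neither
Theorem~\ref{ptf} nor the argument in \cite{KN08} shows that $\PTF^+$ is hard to invert when $w$
is a uniformly random binary word. We leave this question open.

\end{document}
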